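\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the convexity of 2-convex solitons]
{A short proof of the convexity of 2-convex translating and expanding
solitons in $\R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xie and Yu that complete 2-convex
translating solitons of the mean curvature flow in $\R^{n+1}$, $n\geq 3$, are
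convex. It consists of one application of the Omori--Yau maximum principle to
the smooth function $\tr\big((2I-A/H)^m\big)-H$, with $m$ large. No principal
curvature is differentiated, and neither the strong maximum principle nor a
compactness theorem is needed. The same trace, together with the strong maximum
principle, also gives their theorems on asymptotically conical self-expanders
and self-shrinkers.
\end{abstract}
\maketitle

\section{Introduction}

A {\it soliton} of the mean curvature flow is a hypersurface that the flow moves
by translations or by dilations. Shrinking and translating solitons describe how
singularities form, while expanding solitons describe how the flow comes out of
a cone. A first step in classifying them is to decide which curvature conditions
force a soliton to be convex. This paper gives a short proof that 2-convexity
does so, for translators and for solitons asymptotic to mean convex cones.

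Let $x:\Sigma^n\to\R^{n+1}$ be a two-sided immersed hypersurface, with unit
normal $\nu$, second fundamental form $A$, principal curvatures
$\kappa_1\leq\cdots\leq\kappa_n$ and mean curvature $H=\tr A$. We call $\Sigma$
a {\it translating soliton}, or {\it translator}, if
\begin{equation}\label{eq:translator}
	H=\la \ee_{n+1},\nu\ra,
\end{equation}
a {\it self-expander} if $H=\la x,\nu\ra$, and a {\it self-shrinker} if
$H=-\la x,\nu\ra$. It is {\it mean convex} if $H>0$, {\it 2-convex} if
$\kappa_1+\kappa_2>0$, and {\it convex} if $\kappa_1\geq0$. We work with the
condition
\begin{equation}\label{eq:2convex}
	H>0\quad\text{and}\quad\kappa_1+\kappa_2\geq0,
\end{equation}
which every 2-convex hypersurface satisfies.

Spruck and Xiao \cite{SX:20} showed that complete mean convex translators in
$\R^3$ are convex; see also the exposition in \cite{HIMW:21}.
Bourni--Langford--Tinaglia \cite{BLT:20} carried their argument over to mean
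convex translators with bounded curvature and at most two distinct principal
curvatures. For $n\geq3$, Spruck and Sun \cite{SS:21} obtained convexity when
$\kappa_1+\kappa_2\geq\beta H>0$ for a constant $\beta>0$, by means of a
recursively defined smooth approximation of $\kappa_1$. Xie and Yu \cite{XY:22}
then removed the constant $\beta$. There are also convexity theorems for pinched
ancient flows \cite{LNZ:25,Cheng:26}, which rest on integral estimates and
assume bounds on entropy or area growth.

The proof in \cite{XY:22} follows the plan of \cite{SX:20} and has four steps.
One computes $\Delta(\kappa_1/H)$ in a principal frame, available on an open
dense set by a result of Derdzi\'nski. The strong maximum principle and an
analysis of its equality case exclude a negative minimum of $\kappa_1/H$. Next,
one shows that $H\to1$ along an Omori--Yau sequence. Finally, one passes to a
limit of translates of $\Sigma$, on which the minimum is attained. We replace
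these steps by a single pointwise inequality for the bounded smooth function
\[
	f=\tr\big((2I-A/H)^m\big)-H.
\]
If $\Sigma$ is not convex and $m$ is large, then a drift Laplacian of $f$ has a
positive lower bound wherever $f$ is near its supremum. This contradicts the
Omori--Yau maximum principle and proves the following.

\begin{thm}[Xie--Yu {\cite[Theorem 1.1]{XY:22}}]\label{thm:translator}
For $n\geq3$, every complete two-sided immersed translator
$\Sigma^n\subset\R^{n+1}$ satisfying \eqref{eq:2convex} is convex. In
particular, this holds if $\Sigma$ is 2-convex.
\end{thm}

\begin{rmk}
The idea of applying the Omori--Yau principle to a curvature quotient, and of
controlling $\na H/H$ by the Codazzi equations, comes from \cite{SX:20}. The
operator $L$ below is the one used in \cite{XY:22}, and the bound
$|\kappa_i|\leq H$ is used in \cite{SS:21,XY:22}. A smooth symmetric substitute
for $\kappa_1$ already appears in \cite{SS:21}. Extracting a gradient term from
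a convex function of the curvature is a standard device in pinching estimates
(see \cite{Huisken:84,Langford:17}), and Lemma~\ref{lem:codazzi} is a variant of
\cite[Lemma 2.3]{Huisken:84}. That \eqref{eq:2convex} may replace 2-convexity
was noted by Xie \cite{Xie:25}. Our contribution is the choice of $f$, in
particular the term $-H$; see Remark~\ref{rmk:H}.
\end{rmk}

Turning to self-expanders, Smoczyk \cite{Smoczyk:21} established the convexity
of properly immersed, mean convex, asymptotically conical ones in $\R^3$. The
higher dimensional result of Xie and Yu follows from the same trace, without any
decay estimates on the ends.

\begin{thm}[Xie--Yu {\cite[Theorem 1.2]{XY:22}}]\label{thm:selfexpander}
For $n\geq3$, every complete two-sided immersed self-expander
$\Sigma^n\subset\R^{n+1}$ that satisfies \eqref{eq:2convex} and is asymptotic to
mean convex cones is convex.
\end{thm}

\begin{rmk}
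The proof covers self-shrinkers as well; see Theorem~\ref{thm:selfshrinker}. For
self-expanders, Xie \cite{Xie:25} has since proved more: if $H>0$ and the
asymptotic cones are convex, then $\kappa_1>0$. We neither use nor reprove that
result.
\end{rmk}

\section{Preliminaries}

This section contains two short computations and the statements of the classical
results we use. Throughout, $n\geq3$ and $H>0$. We regard $A=(h_{ij})$ as the
symmetric endomorphism $X\mapsto-D_X\nu$ of $T\Sigma$, where $D$ is the
Euclidean derivative, and we put
\[
	B=(b_{ij})=\frac AH,\qquad \lambda_i=\frac{\kappa_i}H,\qquad
	W=\frac{\na H}H.
\]
Components always refer to an orthonormal basis of eigenvectors of $B$ at the
one point under consideration. Thus $\na_kb_{ij}$ denotes a component of the
smooth tensor $\na B$, and the basis is never differentiated.

If \eqref{eq:2convex} holds, then $\kappa_2\geq|\kappa_1|$ and
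$H\geq\kappa_3+\cdots+\kappa_n\geq\kappa_n$. Hence
\begin{equation}\label{eq:order}
	|\lambda_1|\leq\lambda_2\leq\cdots\leq\lambda_n\leq1.
\end{equation}

\subsection{The Codazzi equations}
The symmetry of $\na A$ allows $\na B$ to control $W$ wherever $B$ is
invertible.

\begin{lem}\label{lem:codazzi}
At a point where $|\lambda_i|\geq\eps>0$ for all $i$, we have
$|\na B|\geq\eps|W|$.
\end{lem}

\begin{proof}
Let $i\neq j$. Since $A=HB$ and $b_{ij}=0$ at the point, the Codazzi equation
$\na_jh_{ii}=\na_ih_{ij}$ reads
\[
	\lambda_iW_j=\na_ib_{ij}-\na_jb_{ii}.
\]
Square this and sum over the ordered pairs $(i,j)$ with $i\neq j$. No triple of
indices occurs twice on the right, so
\[
	(n-1)\eps^2|W|^2
	\leq2\sum_{i\neq j}\Big((\na_ib_{ij})^2+(\na_jb_{ii})^2\Big)
	\leq2|\na B|^2.
\]
As $n-1\geq2$, the lemma follows.
\end{proof}

\subsection{Translating and expanding solitons}
All the solitons we consider satisfy
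\begin{equation}\label{eq:soliton}
	H=\la cx+v,\nu\ra,
\end{equation}
with $(c,v)=(0,\ee_{n+1})$ for translators, $(1,0)$ for self-expanders and
$(-1,0)$ for self-shrinkers. Let $V$ be the tangential part of $cx+v$, and
define, on functions and on tensors,
\[
	L=\Delta+\na_{V+2W}.
\]
The next identities are well known. We derive them from Simons' identity
\begin{equation}\label{eq:simons}
	\Delta A=\na^2H+HA^2-|A|^2A,
\end{equation}
which holds on every hypersurface of $\R^{n+1}$ (see
\cite[Lemma 2.1]{Huisken:84}).

\begin{lem}\label{lem:identities}
If $\Sigma$ satisfies \eqref{eq:soliton} and $H>0$, then
\[
	W=-BV,\qquad LB=0,\qquad LH=2H|W|^2-(|A|^2+c)H.
\]
\end{lem}

\begin{proof}
Differentiate $cx+v=V+H\nu$ in a tangent direction $X$. The normal and
tangential parts give
\[
	\na H=-AV,\qquad \na_XV=cX+HAX.
\]
The first equation says that $W=-BV$. Differentiating it, and using the second
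together with the Codazzi equations, we get $\na^2H=-\na_VA-cA-HA^2$. Then
\eqref{eq:simons} and its trace become
\[
	\Delta A+\na_VA=-(|A|^2+c)A,\qquad \Delta H+\na_VH=-(|A|^2+c)H.
\]
The latter is the formula for $LH$. Finally, the product rule for $A=HB$ gives
\[
	H\,LB=(\Delta A+\na_VA)-(\Delta H+\na_VH)B=0.\qedhere
\]
\end{proof}

The only global tool in the proof of Theorem~\ref{thm:translator} is the
following.

\begin{lem}[Omori--Yau maximum principle \cite{Omori:67,Yau:75}]\label{lem:OY}
Suppose that $M$ is a complete Riemannian manifold whose Ricci curvature has a
lower bound, and that $f\in C^2(M)$ is bounded above. Then there are points
$p_k\in M$ with
\[
	f(p_k)\to\sup_Mf,\qquad |\na f|(p_k)\to0,\qquad
	\limsup_{k\to\infty}\Delta f(p_k)\leq0.
\]
\end{lem}

\subsection{Asymptotically conical solitons}
A {\it regular cone} is a set $\mC=\{rq: r\geq0,\ q\in\Gamma\}$, where $\Gamma$
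is a smooth closed embedded hypersurface of the unit sphere. It is {\it mean
convex} if $\mC\setminus\{0\}$ has positive mean curvature for a choice of unit
normal. As in \cite{XY:22,Xie:25}, we say that $\Sigma$ is {\it asymptotic to
mean convex cones} if, outside a compact subset, it consists of finitely many
ends $E$ of the following kind: $E$ is a normal graph over the complement of a
compact set in a mean convex regular cone $\mC$, and $\rho E\to\mC$ smoothly on
compact subsets of $\R^{n+1}\setminus\{0\}$ as $\rho\to0^+$. We shall only use
convergence in $C^2$.

\section{Proof of Theorem \ref{thm:translator}}

For an integer $m\geq2$, consider the function
\[
	\vphi=\tr\big((2I-B)^m\big)=\sum_{i=1}^n(2-\lambda_i)^m.
\]
It is a polynomial in $B$, so it is smooth on all of $\Sigma$. Under
\eqref{eq:2convex}, the numbers $2-\lambda_i$ lie in $[1,3]$ by
\eqref{eq:order}, and therefore
\begin{equation}\label{eq:compare}
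	(2-\lambda_1)^m\leq\vphi\leq n(2-\lambda_1)^m\leq n3^m.
\end{equation}

\begin{lem}\label{lem:phi}
If $\Sigma$ satisfies \eqref{eq:2convex} and \eqref{eq:soliton}, then
\[
	L\vphi\geq m(m-1)|\na B|^2.
\]
\end{lem}

\begin{proof}
Let $P=2I-B$, with eigenvalues $\mu_i=2-\lambda_i\geq1$. Then
$\na_k\vphi=-m\tr(P^{m-1}\na_kB)$. Differentiating again and using $LB=0$, we
find
\begin{align*}
	L\vphi&=-m\tr(P^{m-1}LB)
	+m\sum_{s=0}^{m-2}\sum_k\tr\big(P^s(\na_kB)P^{m-2-s}(\na_kB)\big)\\
	&=m\sum_{s=0}^{m-2}\sum_{i,j,k}\mu_i^s\,\mu_j^{m-2-s}(\na_kb_{ij})^2
	\ \geq\ m(m-1)|\na B|^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:translator}]
We may assume that $\Sigma$ is connected. By \eqref{eq:translator}, we have
$|V|^2+H^2=1$. In particular $0<H\leq1$, and $|W|=|BV|\leq1$ by
\eqref{eq:order}. So the drift of $L$ satisfies $|V+2W|\leq3$. By the Gauss
equation, the Ricci tensor has eigenvalues $H^2\lambda_i(1-\lambda_i)\geq-2$.
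Thus Lemma~\ref{lem:OY} applies on $\Sigma$.

Suppose that $\lambda_1(p_0)=-2\eps<0$ at some point $p_0$. Fix $m$ so large
that
\begin{equation}\label{eq:m}
	m(m-1)\eps^2\geq3\qquad\text{and}\qquad(2+2\eps)^m>n(2+\eps)^m+1,
\end{equation}
and set
\[
	f=\vphi-H,\qquad U=\{p\in\Sigma: f(p)>n(2+\eps)^m\}.
\]
By \eqref{eq:compare} and \eqref{eq:m}, $f$ is bounded and $p_0\in U$.

On $U$ we have $\vphi>n(2+\eps)^m$, so $\lambda_1<-\eps$ by \eqref{eq:compare}.
Then \eqref{eq:order} shows that $|\lambda_i|>\eps$ for {\it every} $i$. By
Lemma~\ref{lem:codazzi}, $W=-BV$ and $A=HB$, it follows that on $U$
\[
	|\na B|^2\geq\eps^2|W|^2,\qquad |W|^2\geq\eps^2(1-H^2),\qquad
	|A|^2\geq3\eps^2H^2.
\]
Lemmas~\ref{lem:identities} and~\ref{lem:phi} now give, on $U$,
\begin{equation}\label{eq:key}
\begin{split}
	Lf&\geq m(m-1)|\na B|^2-2H|W|^2+H|A|^2\\
	&\geq|W|^2+H|A|^2\\
	&\geq\eps^2(1-H^2+3H^3)\ \geq\ \tfrac89\eps^2.
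\end{split}
\end{equation}
The last step holds because $H^2\leq\frac19$ if $H\leq\frac13$, and
$H^2\leq3H^3$ otherwise.

Let $p_k$ be the points given by Lemma~\ref{lem:OY} for $f$. Since
$\sup f\geq f(p_0)>n(2+\eps)^m$, they lie in $U$ for large $k$. Hence
\[
	\tfrac89\eps^2\leq\limsup_{k\to\infty}Lf(p_k)
	\leq\limsup_{k\to\infty}\big(\Delta f+3|\na f|\big)(p_k)\leq0,
\]
a contradiction. Therefore $\kappa_1\geq0$ on $\Sigma$.
\end{proof}

\begin{rmk}\label{rmk:H}
For $\vphi$ alone, the computation bounds $L\vphi$ below by a multiple of
$1-H^2$, which degenerates as $\nu\to\ee_{n+1}$. This is the situation that
\cite{XY:22} handles by taking a limit of translates and returning to the strong
maximum principle. Subtracting $H$ adds the term $H|A|^2$ to \eqref{eq:key},
which removes the degeneracy. Its cost, $2H|W|^2$, is absorbed by taking $m$
large.
\end{rmk}

\section{Proof of Theorem \ref{thm:selfexpander}}

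On a conical end, the behavior of $\lambda_1$ can be read off from the scale
invariance of $B$.

\begin{lem}\label{lem:infinity}
If $\Sigma$ satisfies \eqref{eq:2convex} and is asymptotic to mean convex cones,
then the set $\{\lambda_1\leq-\eps\}$ is compact for every $\eps>0$.
\end{lem}

\begin{proof}
Otherwise this closed set contains a sequence $p_k$ that leaves every compact
subset of $\Sigma$. After passing to a subsequence, the $p_k$ lie in one end
$E$, $r_k=|x(p_k)|\to\infty$, and $x(p_k)/r_k$ converges to a point $q\neq0$ of
the asymptotic cone $\mC$ of $E$. The eigenvalues of $A/H$ are unchanged by
dilations and by reversal of the normal. Since $r_k^{-1}E\to\mC$ in $C^2$ near
$q$, and the mean curvature of $\mC$ does not vanish at $q$, the numbers
$\lambda_i(p_k)$ converge to the corresponding eigenvalues $\tilde\lambda_i$ of
$\mC$ at $q$. By \eqref{eq:order}, $|\tilde\lambda_i|\geq\eps$ for all $i$. This
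is impossible, because the radial direction of a cone is a principal direction
with curvature zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selfexpander}]
Suppose that $\lambda_1(p_0)=-2\eps<0$, and choose $m$ as in \eqref{eq:m}. By
\eqref{eq:compare}, we have $\lambda_1<-\eps$ on the closed set
$K=\{\vphi\geq\vphi(p_0)\}$. So $K$ is compact by Lemma~\ref{lem:infinity}, and
$\vphi$ attains its maximum over $\Sigma$ at some point. Let $\Sigma_0$ be the
connected component of $\Sigma$ containing that point.

By the strong maximum principle \cite[Theorem 3.5]{GT:01}, a subsolution of $L$
that attains its maximum on a connected manifold is constant. As $L\vphi\geq0$
by Lemma~\ref{lem:phi}, we conclude that $\Sigma_0\subset K$. Thus $\Sigma_0$ is
a compact hypersurface without boundary on which $\lambda_1<0$. But at a point
of $\Sigma_0$ farthest from the origin, $A$ is definite, and so $B=A/H$ is
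positive definite. This contradiction proves the theorem.
\end{proof}

The soliton equation entered this argument only through Lemma~\ref{lem:phi},
which holds for every value of $c$. Taking $c=-1$, we recover
\cite[Theorem 4.1]{XY:22} as well.

\begin{thm}\label{thm:selfshrinker}
For $n\geq3$, every complete two-sided immersed self-shrinker
$\Sigma^n\subset\R^{n+1}$ that satisfies \eqref{eq:2convex} and is asymptotic to
mean convex cones is convex.
\end{thm}

\end{document}
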